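\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The transfer matrix of 3-dimensional causal triangulations at strong coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.} We count the doubly periodic causal slices between two arbitrary triangulated tori, asymptotically in the number of tetrahedra. The answer contains one explicit factor for each boundary. This determines the full transfer matrix of the 3-dimensional model in the strong coupling limit, where it reduces exactly to a binomial transfer matrix for the spatial area. When the number of vertices then tends to infinity, the areas are governed by a minisuperspace action and concentrate on a discrete version of the de Sitter profile $\sin^2$.

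\section{Introduction}

This paper is about the counting problem underlying causal dynamical triangulations in three dimensions: in how many ways can two given triangulated surfaces be joined by a single layer of tetrahedra? Such layers are called causal slices. Weighted by the Regge action $k_3N_3-k_0N_0$, where $N_3$ and $N_0$ count tetrahedra and vertices, they make up the transfer matrix of the model. For a recent review see \cite{AL26}.

In two dimensions the corresponding numbers are binomial coefficients and the model is solved \cite{AL,DGK}. In three dimensions the accepted picture rests on simulations. For $k_0$ below a critical value they show an extended phase in which the area $a(t)$ of space has an effective action with kinetic term $\dot a^2/a$, both on the sphere \cite{AJL} and on the torus \cite{BL}. At fixed volume and with vanishing boundary values this action is minimised by the profile $\sin^2$ of Euclidean de Sitter space. The consequences of such an action have been studied in detail \cite{BBW,Ben}, but to our knowledge it has not been derived from the full sum over triangulations in any regime.

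Analytic work has concentrated on a single slice. In \cite{AJLV} the slices were related to a matrix model, at the price of admitting configurations that are not manifolds. A model with flat spatial tori was studied in \cite{DL}, and in \cite{BLZ} a Hamiltonian was obtained for triangulations with an additional product structure. In \cite{AJLV,BLZ} the boundary triangulations are summed over, and the step from one slice to many rests on the assumption that only their areas matter. Durhuus and Jonsson proved an exponential bound on the number of causal triangulations \cite{DJ1}. They also characterised the midsections of causal slices \cite{DJ2} and proposed their enumeration as the next problem.

Here we solve the enumeration problem asymptotically for simplicial slices with periodic boundary conditions in space. Let $S$ and $S'$ be any two triangulated tori, with $a$ and $b$ triangles. Our main result, Theorem 1, is stated in Sec.\ 3 and proved in Sec.\ 4. It says that the number of slices from $S$ to $S'$ with at most $Q$ tetrahedra is asymptotic to
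$$
\frac{3}{\pi^2}\,\frac{W(S)}{a!}\,\frac{W(S')}{b!}\,\frac{Q^{a+b+1}}{a+b+1}\,,
$$
where $W(S)$ is an explicit integral over flows on $S$. Since both boundaries are prescribed, the formula can be iterated. In Sec.\ 5 we obtain the transfer matrix in the strong coupling limit $k_0\to-\infty$ and prove that the reduction to areas is then exact (Theorem 2). The effective action and the $\sin^2$ profile follow in Theorem 3. The order of limits matters: $N_3$ tends to infinity before $N_0$, and we prove nothing at a fixed finite $k_0$.

The proof uses the index count for train tracks \cite{PH} and the distribution of the elements of $SL_2(\Z)$. Product formulas of a similar kind are known for mapping class group orbits \cite{Mir,RS} and for square-tiled surfaces \cite{DGZZ}, and these suggested our approach.

\section{Preliminaries and notation}

We follow the conventions of \cite{DJ2}. Vertices are red or blue, and a tetrahedron has type $(3,1)$, $(2,2)$ or $(1,3)$ according to its numbers of red and blue vertices. We write $\bT=\R^2/\Z^2$ for the oriented torus and $z\wedge z'$ for the determinant of two vectors. A tilde denotes the lift to the universal cover.

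\begin{definition}
A \emph{spatial torus} is a triangulation $S$ of $\bT$, possibly with loops and multiple edges, such that $\tilde S$ is a simplicial complex. Its \emph{area} $a$ is the number of its triangles.
\end{definition}

Thus $a$ is even and $S$ has $a/2$ vertices and $3a/2$ edges. Isomorphisms preserve the orientation, so $|\Aut S|\leq 3a$.

\begin{definition}
A \emph{causal slice} from $S$ to $S'$ is a triangulation $K$ of $\bT\times[0,1]$ such that

(i) $\tilde K$ is a simplicial complex,

(ii) the red simplices form $\bT\times\{0\}$ and the blue ones form $\bT\times\{1\}$,

\noindent together with isomorphisms of the red boundary with $S$ and of the blue boundary with $S'$. Slices related by an isomorphism respecting these data are identified.
\end{definition}

In other words, we consider doubly periodic simplicial slices of $\R^2\times[0,1]$. If $S$ and $S'$ have areas $a$ and $b$, a slice has $a$ tetrahedra of type $(3,1)$, $b$ of type $(1,3)$ and some number $q$ of type $(2,2)$. We let $M(S,S';Q)$ be the number of slices with $q\leq Q$. The transfer matrix is
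\begin{equation}\label{transfer}
\cT(S,S')=\sum_K e^{k_0(a+b)/4-k_3(a+b+q)}\,,
\end{equation}
where each boundary vertex is counted with weight one half.

Let $R$ and $B$ be the trivalent graphs dual to $S$ and $S'$, coloured red and blue. Their faces are identified with the vertices of $S$ and $S'$.

\begin{definition}
An \emph{overlay} is a drawing of the labelled maps $R$ and $B$ on the same oriented torus, meeting only in finitely many transverse crossings of edges, considered up to orientation preserving homeomorphisms. It is \emph{regular} if every open edge or face of $\tilde R$ meets every open edge or face of $\tilde B$ in a connected or empty set.
\end{definition}

The next lemma is the periodic version, in dual form, of the correspondence between slices and midsections in \cite{AJL,DJ2}.

\begin{lemma}\label{le1}
The causal slices from $S$ to $S'$ correspond bijectively to the regular overlays, and $q$ is the number of crossings.
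\end{lemma}

\pf The midsection of a slice is the surface halfway between its boundaries. Its dual graph has a trivalent vertex for each tetrahedron of type $(3,1)$ or $(1,3)$ and a crossing for each one of type $(2,2)$. The tetrahedra around a red edge form a chain of type $(2,2)$ with one of type $(3,1)$ at each end, so the red part of this graph is $R$. Likewise the blue part is $B$. The simplices spanned by a red simplex and a blue simplex correspond to the components of the intersection of the two dual cells. Since a simplex of $\tilde K$ is determined by its vertices, the overlay is regular.

Conversely, in any overlay $R\cup B$ is connected and its faces are discs. Take one tetrahedron for each vertex of $R\cup B$ and glue them as prescribed by the edges. The link of a vertex is dual to the corresponding subdivided face of $R$ or $B$, and is a disc. We obtain a manifold with boundary components $S$ and $S'$ whose interior is the product of the midsection and an open interval. It is therefore $\bT\times[0,1]$. If the overlay is regular, no two simplices of the cover have the same vertices. \epf

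We now define the weight $W$. A \emph{circulation} on $S$ is a real 1-cycle $x$, that is, a flow along the edges which is conserved at every vertex. We write $|x|=\sum_e|x_e|$ and denote the homology class of $x$ by $[x]\in\R^2$. The circulations form a space of dimension $a+1$. We normalise its Lebesgue measure $dx$ so that the integer circulations have covolume one.

\begin{definition}
A circulation is \emph{monotone} if it vanishes on no edge and does not flow cyclically around any triangle. We set
$$
W(S)=\int_{x\ {\rm monotone}}e^{-|x|}\,dx\,.
$$
\end{definition}

Using the values of $x$ outside a spanning tree as coordinates we see that $W(S)\leq 2^{a+1}$.

Given a monotone circulation, we orient the edges of $S$ along the flow, so that $x_e>0$. Each edge of $R$ is oriented so as to cross its dual edge from left to right, and is denoted by the same letter. No vertex of $R$ is then a source or a sink. Since the flow is conserved, there is a \emph{height function} $h$ on the vertices of $\tilde R$ which increases by $x_e$ along each edge $e$, and
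$$
h(v+m)=h(v)+m\wedge[x]\,,\qquad m\in\Z^2\,.
$$
On the blue side we let the edges of $B$ cross those of $S'$ from right to left, so that for a circulation $y$ on $S'$ the periods are $[y]\wedge m$. The following facts are in essence well known, cf.\ \cite{GGT}.

\begin{proposition}\label{prop1}
Let $x$ be monotone.

(i) Neither $\tilde R$ nor $\tilde S$ has a directed cycle. Each face of $\tilde R$ is bounded by two directed paths with the same initial and final vertices, called its \emph{tips}.

(ii) We have $[x]\neq0$, and $R$ is isotopic to a polygonal drawing in which $z\wedge[x]$ increases strictly along each edge $e$, by $x_e$ in total.
\end{proposition}

\pf Because of $h$ there is no directed cycle in $\tilde R$. A directed path in $\tilde R$ can be prolonged indefinitely in both directions, and so leaves every bounded set at both ends. This excludes a directed cycle in $\tilde S$, which would be crossed by $\tilde R$ in one direction only. It also shows that $R$ has a directed cycle, whence $[x]\neq0$. At each vertex of $R$ exactly one corner lies between two incoming or two outgoing edges. Each face has at least two such corners, and there are twice as many vertices as faces. Hence each face has exactly two.

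Extend $h$ linearly along the edges, and into each face in such a way that the level sets are arcs joining its two boundary paths. We obtain an oriented foliation of the torus with a transverse measure and without singular points. Such a foliation has a closed transversal meeting all leaves, on which the return map is a rotation \cite[Ch.\ 14]{KH}. It is therefore isotopic to a linear foliation. It remains to approximate the edges by polygonal paths. \epf

A drawing as in (ii) can be adjusted to all nearby circulations. For $x$ in a compact set of monotone circulations we may thus assume that the drawings have boundedly many segments, of bounded length, along each of which the increase in height is bounded from below.

\begin{remark}{\rm
We always have $W(S)>0$. Indeed, $\tilde S$ is the contact graph of a periodic circle packing \cite[Ch.\ 13]{Th}. Joining the incentres of adjacent triangles gives a drawing of $\tilde R$ with all angles less than $\pi$, and a generic linear function is then the height function of a monotone circulation. For the torus with two triangles the monotone circulations fill six of the eight octants of $\R^3$, so $W=6$.}
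\end{remark}

\section{Slices with many tetrahedra}

In this section and the next, $S$ and $S'$ are fixed and $n=a+b$. All constants may depend on $S$ and $S'$.

\begin{definition}
An overlay with oriented edges is \emph{positive} if no vertex is a source or a sink and at every crossing the red and the blue direction, in this order, form a positive basis. It is \emph{monotone} if, in addition, the orientations of $R$ and $B$ come from monotone circulations.
\end{definition}

In a monotone overlay a directed blue path visits the faces of $\tilde R$ along a directed path of $\tilde S$. By Proposition \ref{prop1} it never returns to a face that it has left. The same holds with the colours exchanged.

\begin{lemma}\label{le2}
A monotone overlay is regular.
\end{lemma}

\pf By the remark just made, we need only consider a red face $\phi$ and a blue face $\psi$. Blue edges enter $\phi$ through one of its two boundary paths and leave through the other, and each of these paths meets $\psi$ in a connected set. So if $\phi\cap\psi$ is disconnected it has two components, each bordering on just one of the paths. The component bordering on the exit path is bounded by a red arc and a blue arc. The blue arc points out of $\phi$ at both ends, so it contains the initial tip of $\psi$. The other component shows similarly that the final tip of $\psi$ lies in $\phi$. A boundary path of $\psi$ then leaves $\phi$ and returns to it, which is impossible. \epf

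An overlay identifies the homology of $S$ with that of $S'$ by a matrix $\gamma\in SL_2(\Z)$, its \emph{framing}. A \emph{lift} of the overlay is a compatible superposition of $\tilde R$ and $\tilde B$. For a lifted overlay we let $p(v)$ be the blue face containing the red vertex $v$, and $p'(w)$ the red face containing the blue vertex $w$. Being vertices of $\tilde S'$ and $\tilde S$, these are points of $\R^2$, and
\begin{equation}\label{equiv}
p(v+m)=p(v)+\gamma m\,,\qquad p'(w+m)=p'(w)+\gamma^{-1}m\,.
\end{equation}
The other lifts of the same overlay correspond to $(p+\gamma m,\,p'-m)$ with $m\in\Z^2$.

\begin{lemma}\label{le3}
For given orientations of $R$ and $B$, a lifted monotone overlay is determined by $p$ and $p'$.
\end{lemma}

\pf It suffices to show that each edge crosses a determined sequence of edges of the other colour. Suppose that an edge $e$ of $\tilde R$ follows different directed paths of $\tilde S'$ in two such overlays. The paths have the same endpoints, so they contain subpaths which bound a disc. Blue edges leave this disc through one subpath, say that of the first overlay, and enter it through the other. Let $w$ be a blue vertex in the disc. Following a directed blue path from $w$ in the first overlay we must cross $e$. Hence $\tilde S$ contains a directed path from $p'(w)$ to the edge dual to $e$. Going backwards from $w$ in the second overlay we find a directed path from this edge to $p'(w)$. Together they give a directed cycle, contrary to Proposition \ref{prop1}. Blue edges are treated in the same way. \epf

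In a positive overlay let $x_e$ and $y_f$ be the numbers of crossings on the red edge $e$ and on the blue edge $f$. We regard $x$ and $y$ as flows on $S$ and $S'$. The failure of $x$ to be conserved at a vertex is at most the number of blue vertices in the corresponding face. Thus $x$, and likewise $y$, is within bounded distance of a circulation.

\begin{lemma}\label{le4}
After discarding $O(Q^n)$ of the regular overlays with $q\leq Q$, each remaining one can be oriented so as to be positive. Moreover, $O(Q^b)$ of them have any given $x$ and $O(Q^a)$ have any given $y$.
\end{lemma}

\pf We divide the argument into three parts.

\medskip\noindent
(1) Cut $B$ at the crossings. A piece without blue vertices is called an \emph{arc}. By regularity it joins two different sides of a face of $R$. A \emph{band} is a maximal family of arcs which join the same two sides and have no blue vertex between them. The number of bands is bounded by a constant $D\geq 3b$. Put $\Lambda=10D^2$ and choose $\tau\in\{1,\Lambda,\dots,\Lambda^D\}$ such that no band has size in $(\tau,\Lambda\tau]$. The bands of size larger than $\Lambda\tau$ are called \emph{thick}.

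The \emph{type} of the overlay records $\tau$, the arrangement of the bands and of the remaining labelled pieces in each face, which bands are thick, and the sizes of the others. There are finitely many types, and an overlay is determined by its type and the sizes of its thick bands. We may assume that there is a thick band.

Call a red edge thick if a thick band ends on it. On either side of an edge at most $2D\tau$ crossings do not belong to thick bands, so a thick edge has thick bands on both sides. Suppose there are $V$ thick edges and $E$ thick bands. Let $G$ be the union of the strips filled by the thick bands and of a closed segment in each thick edge containing all its crossings. The components of the complement of $G$ are called \emph{regions}. A gap between consecutive thick bands on one side of an edge is called a \emph{cusp}. There are $2(E-V)$ cusps, and the Euler characteristics of the regions add up to $E-V$. Hence
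\begin{equation}\label{index}
\sum_U\big(\chi(U)-\tfrac12c(U)\big)=0\,,
\end{equation}
where $c(U)$ is the number of cusps of the region $U$.

\medskip\noindent
(2) No region is a disc with fewer than two cusps. Otherwise follow a blue edge once around this disc, starting at the cusp if there is one, and at depth $5D^2\tau$ in the adjacent thick band. At each of the at most $2D$ crossings the depth changes by at most $2D\tau$, so we stay in the thick bands bordering the disc. We thus find an edge of $\tilde B$ crossing an edge of $\tilde R$ twice, contrary to regularity. It follows from \eqref{index} that each region is a disc with two cusps or an annulus without cusps, and that there are $E-V$ discs.

Each region contains a vertex of $R$ or $B$. Indeed, a region without red vertices lies in a single face, between two thick bands joining the same two sides, and these bands are separated by a blue vertex. So there are at most $n$ regions.

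For a given type the sizes of the thick bands satisfy one linear equation for each thick edge, stating that its two sides carry the same number of crossings. The linear parts of the equations belonging to one component of $G$ satisfy at most one relation. They satisfy one only if the component is \emph{orientable}, meaning that its red edges can be oriented so that each band joins the left side of an edge to the right side of an edge. The number of overlays of the given type is therefore $O(Q^d)$, where $d$ is the number of discs plus the number of orientable components.

If there are $k\geq1$ annular regions, then each component of $G$ together with its adjacent discs has Euler characteristic zero and is itself an annulus. So $G$ has $k$ components and $d\leq n$. If there are no annuli, $G$ is connected. We discard all types with $d\leq n$. In the remaining ones $G$ is connected and orientable, and each region is a disc containing exactly one vertex.

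\medskip\noindent
(3) Consider such a type. All red edges are thick, since otherwise a region would contain a whole edge of $R$. We orient them as above.

The region of a red vertex $v$ is divided by $R$ into three sectors. One of them has no cusp and so is cut off by a thick band. In neither of the other two is the corner at $v$ cut off by an arc. Otherwise the innermost arcs in two corners would join up, and a blue edge would cross all three edges at $v$ and meet a face of $\tilde R$ twice. Hence these two sectors have one cusp each, and all arcs in or along such a sector join an edge at $v$ to the side carrying the cusp. It follows that $v$ is not a source or a sink, and that all these arcs join a left side to a right side.

The region of a blue vertex is a quadrangle between two thick bands joining the same two sides. The three blue edges at the vertex do not all end on one side, for then a red edge would meet a face of $\tilde B$ twice. Orienting all blue edges from the right to the left of the red edges they cross, we obtain a positive overlay.

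We have also seen that the thick bands in a face form a single row, in which each band is followed by a corner or by a blue vertex. Going along the row, the size of a band followed by a corner is determined by $x$ and the preceding sizes. So there are $O(Q^b)$ overlays with given $x$. The bound for given $y$ follows by exchanging the colours and discarding another $O(Q^n)$ overlays. \epf

We can now state the main result.

\begin{theorem}\label{thm1}
For any two spatial tori $S$ and $S'$, of areas $a$ and $b$,
$$
\lim_{Q\to\infty}\frac{M(S,S';Q)}{Q^{a+b+1}}=\frac{3}{\pi^2}\,\frac{W(S)\,W(S')}{(a+b+1)\,a!\,b!}\,.
$$
\end{theorem}

\section{Proof of the main result}

We first count the overlays with a given framing and then sum over the framings. The point is that for a given framing each vertex is essentially free to slide along one of its edges, and that there is no other freedom.

We need two classical facts. Call a unit vector $u$ \emph{$\eps$-good at scale $\lambda$} if the following holds: for every rectangle with one side parallel to $u$ and of length at most $\lambda/\eps$, and the other of length at most $1/\eps$, the number of points of $\Z^2$ in the rectangle differs from its area by at most $\eps\lambda$. The Erd\H os--Tur\'an inequality \cite{KN} gives:
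\begin{itemize}
\item[(A)] For each $\eps>0$ there is a finite set of directions such that, outside any fixed neighbourhood of this set, all $u$ are $\eps$-good at all sufficiently large scales.
\end{itemize}
Next, let $\gamma\in SL_2(\Z)$ have operator norm $\lambda>1$. There are unit vectors $u,u'$, unique up to a common sign which we fix arbitrarily, such that
\begin{equation}\label{svd}
\gamma z\cdot u'=\lambda\,(z\wedge u)\,,\qquad u'\wedge\gamma z=\lambda^{-1}(z\cdot u)\,,\qquad z\in\R^2\,.
\end{equation}
\begin{itemize}
\item[(B)] The number of $\gamma$ with $\lambda\leq\lambda_0$ is asymptotic to $6\lambda_0^2$, and the pairs $\pm(u,u')$ of these matrices become uniformly distributed in $S^1\times S^1$ as $\lambda_0\to\infty$.
\end{itemize}
See \cite{GO} for the equidistribution. Thus, if $\theta,\theta'$ are the angles of $u,u'$, sums over $\gamma$ may asymptotically be replaced by integrals with respect to
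\begin{equation}\label{haar}
\frac{3}{\pi^2}\,\lambda\,d\lambda\,d\theta\,d\theta'\,.
\end{equation}

For a lifted overlay with framing $\gamma$ we set
$$
\xi_v=\lambda^{-1}p(v)\cdot u'\,,\qquad \eta_w=\lambda^{-1}p'(w)\cdot u\,.
$$
By \eqref{equiv} and \eqref{svd} we have $\xi_{v+m}=\xi_v+m\wedge u$ and $\eta_{w+m}=\eta_w+u'\wedge m$. So $\xi$ and $\eta$ are the height functions of circulations $X$ on $S$ and $Y$ on $S'$ with
$$
[X]=u\,,\qquad [Y]=u'\,,
$$
and $X,Y$ do not depend on the lift. We fix a \emph{reference} lift of each vertex and each face of $R$ and $B$. The values of $\xi$ and $\eta$ at the reference vertices form a point of $\R^n$, the \emph{coordinates} of the lifted overlay.

The proof of the following lemma is given at the end of the section.

\begin{lemma}\label{le5}
For each $\delta>0$ there is a compact set $\cD$ of triples, each consisting of a positive number and two monotone circulations, with the following property. For every $\eps>0$ and all large $Q$, all but $\delta Q^{n+1}$ of the regular overlays with $q\leq Q$ satisfy:

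(i) $(\lambda/Q,X,Y)\in\cD$, the overlay is positive for the orientations given by $X$ and $Y$, and $\big|q-\lambda|X||Y|\big|\leq\eps Q$.

(ii) The vectors $u$ and $u'$ are $\eps$-good at scale $\lambda$.

(iii) In every lift, if a blue face with initial tip $w_-$ and final tip $w_+$ contains a red reference vertex, then $\eta_{w_-}\leq\eps$ and $\eta_{w_+}\geq-\eps$. The same holds for $\xi$ with the colours exchanged.
\end{lemma}

\noindent{\it Proof of Theorem \ref{thm1}.} Fix a compact set $\cD$ as in the lemma. We choose a small $\sigma>0$ with $1/\sigma$ an integer, put $\eps=\sigma^2$ and take $Q$ large. Implied constants may depend on $\cD$. Fix $\gamma$ satisfying (ii). Let $\cC\subset\R^n$ be a cube of side $\sigma$ containing a point with $(\lambda/Q,X,Y)\in\cD$, and such that two chosen coordinates $\xi_{v_0},\eta_{w_0}$ lie in $[0,1]$. We shall show that the relevant number of lifted overlays with framing $\gamma$ and coordinates in $\cC$ is
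\begin{equation}\label{cube}
(1+O(\sigma))\,(\lambda\sigma)^n\,|Y|^a\,|X|^b\,.
\end{equation}

We first prove that \eqref{cube} is an upper bound for those satisfying (i) and (iii). Let $v$ be a red reference vertex and write $p(v)=\psi+m$, where $\psi$ is a blue reference face with tips $w_\pm$. The range of $\xi_v$ confines $m\cdot u'$ to an interval of length $\lambda\sigma$. By (iii),
$$
-\eta_{w_+}-\eps\ \leq\ u'\wedge m\ \leq\ -\eta_{w_-}+\eps\,,
$$
and $\cC$ determines $\eta_{w_\pm}$ to within $\sigma$. So $m$ lies in a fixed rectangle of length $\lambda\sigma$ and width $\eta_{w_+}-\eta_{w_-}+O(\sigma)$. The sum of $\eta_{w_+}-\eta_{w_-}$ over all $\psi$ is $|Y|$. By (ii) there are thus at most $(1+O(\sigma))\lambda\sigma|Y|$ possibilities for $p(v)$. Similarly there are at most $(1+O(\sigma))\lambda\sigma|X|$ for each $p'(w)$. The orientations are constant on $\cC$, so Lemma \ref{le3} gives the bound.

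Next we construct this many regular lifted overlays. Each vertex has a distinguished edge, its only incoming or only outgoing one. Consider the corner of $\cC$ at which each coordinate is maximal if the distinguished edge is incoming, and minimal otherwise. Draw $\tilde R$ and $\tilde B$ as in Proposition \ref{prop1}, so that the heights $v\wedge u$ and $u'\wedge w$ of the reference vertices are the coordinates of this corner. For a red reference vertex $v$ let $I_v$ be the end piece of its distinguished edge on which $z\wedge u$ lies in the range of $\xi_v$. Define $I_w$ similarly for blue vertices. For small $\sigma$ the pieces of one colour are disjoint on the torus.

Now superimpose $\gamma\tilde R$ on $\tilde B$, after an arbitrarily small translation into general position. For a red segment $r$ and a blue segment $s$, viewed as vectors, \eqref{svd} gives
$$
\gamma r\wedge s=\lambda\,(r\wedge u)(u'\wedge s)+O(1/\lambda)\,.
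$$
So all crossings are positive. On the torus the crossings of these two segments correspond to the lattice points in a parallelogram spanned by $\gamma r$ and $s$. By (ii) there are $\lambda(r\wedge u)(u'\wedge s)+O(\eps\lambda)$ of them. Hence $I_v$ carries $(1+O(\sigma))\lambda\sigma|Y|$ crossings and $I_w$ carries $(1+O(\sigma))\lambda\sigma|X|$ crossings.

In each of the $n$ pieces choose one of the gaps between consecutive crossings. Slide the vertex, and all its translates, into the chosen gap, letting its other two edges trail behind it very close to the piece. All new crossings are positive, so the resulting overlay is regular by Lemma \ref{le2}. It has framing $\gamma$ and
\begin{equation}\label{cross}
q=(1+O(\sigma))\,\lambda|X||Y|\,.
\end{equation}
Different gaps of $I_v$ lie in different faces of $\tilde B$, and likewise for $I_w$, so different choices give different $(p,p')$. If $v$ is moved to the point $z$ of $I_v$, then $p(v)=\gamma z+O(1)$ and $\xi_v=z\wedge u+O(1/\lambda)$. The coordinates thus lie in $\cC$ once we omit boundedly many gaps at the ends of each piece. This proves the lower bound in \eqref{cube}.

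A change of lift shifts $(\xi_{v_0},\eta_{w_0})$ by $(m\wedge u,\,-\lambda^{-1}m\cdot u)$. By (ii) each overlay therefore has $(1+O(\eps))\lambda$ lifts for which these two coordinates lie in $[0,1]$. Summing \eqref{cube} over a grid of cubes, we find that the overlays with framing $\gamma$ are distributed with density
\begin{equation}\label{density}
(1+O(\sigma))\,\lambda^{n-1}\,|Y|^a\,|X|^b\,dX\,dY\,.
\end{equation}
Here $dX$ is Lebesgue measure in the $a-1$ differences $\xi_v-\xi_{v_0}$, and $dY$ is defined similarly.

It remains to sum \eqref{density} over $\gamma$ by means of \eqref{haar}. By (i) and \eqref{cross} the condition $q\leq Q$ becomes $\lambda|X||Y|\leq(1+O(\sigma))Q$. In the upper bound we have neglected $\delta Q^{n+1}$ overlays. The lower bound holds for any compact $\cD$, and by (A) and (B) the proportion of matrices violating (ii) tends to zero. We let $Q\to\infty$, then $\sigma\to0$, and finally let $\delta\to0$ while $\cD$ exhausts all triples. This gives
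\begin{align*}
M(S,S';Q)&\sim\frac{3}{\pi^2}\int d\theta\,dX\int d\theta'\,dY\;|Y|^a|X|^b\int_0^{Q/(|X||Y|)}\lambda^n\,d\lambda\\
&=\frac{3}{\pi^2}\,\frac{Q^{n+1}}{n+1}\int\frac{d\theta\,dX}{|X|^{a+1}}\int\frac{d\theta'\,dY}{|Y|^{b+1}}\,,
\end{align*}
where $X$ and $Y$ range over the monotone circulations with classes $u$ and $u'$. Writing $x=\rho X$ with $\rho>0$ we have $dx=\rho^a\,d\rho\,d\theta\,dX$, and so
$$
W(S)=a!\int\frac{d\theta\,dX}{|X|^{a+1}}\,.
$$
Together with Lemma \ref{le1} this proves the theorem. \epf

\noindent{\it Proof of Lemma \ref{le5}.} We need only consider the positive overlays of Lemma \ref{le4}. The circulations on $S$ form a space of dimension $a+1$ and each $x$ occurs $O(Q^b)$ times. So the number of overlays for which $x/Q$ lies near a given finite union of hyperplanes is an arbitrarily small multiple of $Q^{n+1}$, and similarly for $y$.

We use this three times, discarding at most $\delta Q^{n+1}/4$ overlays each time. First we arrange that all $x_e,y_f\geq cQ$, where $c>0$ depends only on $\delta$. We replace $x$ and $y$ by circulations within bounded distance. These are monotone, with $|x|,|y|=q+O(1)$, and $[x]$ and $[y]$ have lengths of order $Q$. Next we arrange that the directions of $[x]$ and $[y]$ avoid a neighbourhood of the finite set in (A) for $\eps$. Finally we choose $\eps_1>0$ much smaller than $\eps$, $c$ and the size of this neighbourhood, and do the same for $\eps_1$.

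We claim that a piece of an edge of $\tilde B$ containing $j$ crossings leads from one red face to another which is displaced by
\begin{equation}\label{disp}
j\,[x]/q+O(\eps_1Q)\,.
\end{equation}
To see this, draw $\tilde R$ as in Proposition \ref{prop1} for the circulation $x/Q$. By (A) a long straight segment equal to $s[x]$ crosses $(1+O(\eps_1))s|x|$ edges. So there is a large constant $L$ such that $L$ consecutive crossings on any line in the direction $[x]$ produce the displacement $L[x]/q+O(\eps_1L)$.

In the overlay we give the $i$th crossing on a red edge starting at $v$ the height $h(v)+i$. In each red face the crossings on the two boundary paths are joined in order, except at the blue vertices. The height therefore changes by $O(1)$ along each arc. For $L$ steps a blue edge thus crosses the same red edges as the straight line at its initial height, unless this height is within $O(L)$ of the height of a red vertex at distance $O(L)$. The number of such exceptional initial crossings on the torus is bounded independently of $Q$, and a blue edge passes each of them at most once. Cutting the given piece into blocks of $L$ steps we obtain \eqref{disp}.

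The same holds with the colours exchanged. For a red edge $e$ from $v$ to $v'$ it gives
\begin{equation}\label{edge}
p(v')-p(v)=x_e\,[y]/q+O(\eps_1Q)\,.
\end{equation}
Summing along a path from $v$ to $v+m$, where $m$ is a basis vector, we get
$$
\gamma m=(m\wedge[x])\,[y]/q+O(\eps_1Q)\,.
$$
We compare this with \eqref{svd}. After reversing all orientations if necessary,
$$
u=\frac{[x]}{\|[x]\|}+O(\eps_1)\,,\quad u'=\frac{[y]}{\|[y]\|}+O(\eps_1)\,,\quad \lambda=\frac{\|[x]\|\,\|[y]\|}{q}+O(\eps_1Q)\,.
$$
This proves (ii). By \eqref{edge} we have $X=x/\|[x]\|+O(\eps_1)$, and similarly $Y=y/\|[y]\|+O(\eps_1)$. This proves (i), with a set $\cD$ depending only on $c$.

For (iii), let the red reference vertex $v$ lie in a blue face with tips $w_\pm$. An edge at $v$ crosses one of the two boundary paths of this face, and the red faces next to that edge are at bounded distance from the origin. The boundary path leads from $p'(w_-)$ to this crossing and on to $p'(w_+)$. By \eqref{disp} both displacements are non-negative multiples of $[x]$, up to $O(\eps_1Q)$. Since $[x]\cdot u>0$ and $\lambda$ is of order $Q$, (iii) follows. \epf

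\section{The volume profile}

We now stack the slices. Fix $T\geq2$ and two spatial tori $S_0$ and $S_T$. A \emph{causal triangulation} from $S_0$ to $S_T$ is a union of $T$ slices glued along spatial tori $S_1,\dots,S_{T-1}$. We denote the area of $S_t$ by $a_t$ and put $A=a_1+\dots+a_{T-1}$, which is twice the number of interior vertices. At fixed $A$ the coupling $k_0$ drops out of the probability measure, and by Theorem \ref{thm1} the infinite volume limit is $k_3\downarrow0$. Let
$$
\Omega(a)=\sum_{S\ {\rm of\ area}\ a}\frac{W(S)^2}{|\Aut S|}\,.
$$

\begin{theorem}\label{thm2}
(i) Let $k_3\downarrow0$ and $k_0\to-\infty$ with $g=e^{k_0/4}/k_3$ fixed. Then for all spatial tori $S,S'$,
$$
k_3\,\cT(S,S')\ \to\ \frac{3}{\pi^2}\,g^{a+b}\binom{a+b}{a}\,W(S)\,W(S')\,.
$$

(ii) Choose a causal triangulation from $S_0$ to $S_T$ with given $A$ with probability proportional to $e^{-k_3N_3}$. As $k_3\downarrow0$ the law of the areas converges to
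\begin{equation}\label{law}
P_A(a_1,\dots,a_{T-1})\ \propto\ \prod_{t=0}^{T-1}\binom{a_t+a_{t+1}}{a_t}\ \prod_{t=1}^{T-1}\Omega(a_t)\,.
\end{equation}
Given the areas, the tori $S_t$ become independent, with laws proportional to $W(S)^2/|\Aut S|$.
\end{theorem}

\pf We have $\sum_Ke^{-k_3q}=k_3\int_0^\infty M(S,S';Q)e^{-k_3Q}dQ$, so (i) follows from \eqref{transfer} and Theorem \ref{thm1}. The causal triangulations with given $S_1,\dots,S_{T-1}$ are the orbits of $\prod_{t=1}^{T-1}\Aut S_t$ on sequences of slices. This action is free, since an automorphism fixing the boundary is trivial. There are finitely many sequences of tori with given $A$, so (ii) follows from (i). \epf

To let $A\to\infty$ we need one property of $\Omega$.

\begin{proposition}\label{prop2}
As $a\to\infty$ through even values, $\Omega(a)^{1/a}$ converges to a positive finite limit $\kappa$.
\end{proposition}

\pf There are at most $C^a$ triangulations of the torus with area $a$, and $W\leq2^{a+1}$. Hence $\Omega(a)\leq C^a$. Here and below $C$ denotes absolute constants. The rest of the argument has four parts.

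\medskip\noindent
(1) Call a monotone circulation \emph{tame} if $|x|\leq4a$ and $|x_e|>a^{-2}$ for all $e$. The tame circulations contribute at least $W(S)/6$ to $W(S)$. Indeed, the monotone circulations with a given orientation form a cone. By homogeneity the mean of $|x|$ on it is $a+1$, so at least half of its weight comes from $|x|\leq2a+2$. Each edge lies on a simple directed cycle, and adding one such cycle for each edge gives a circulation $x^0$ with $x^0_e\geq1$ and $|x^0|\leq a^2$. The translation by $a^{-2}x^0$ makes the circulations with $|x|\leq2a+2$ tame and increases $|x|$ by at most $1$.

\medskip\noindent
(2) We have $\Omega(a+2)\geq a^{-C}\Omega(a)$. To see this, subdivide a triangle of $S$ into three. In $R$ a vertex $v$ is replaced by three vertices. Given a tame circulation, give one of them the height of $v$ and the other two heights within $a^{-2}/2$ of it, in such an order that the lowest has an incoming outer edge and the highest an outgoing one. The result is monotone, and the two new heights range over a set of measure at least $a^{-4}/8$. Each new torus arises from at most $a$ old ones, and the inequality follows.

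\medskip\noindent
(3) In each $S$ of area $a$ choose a shortest non-contractible cycle $\Gamma$, with a direction and a base vertex. Its length satisfies $\ell\leq C\sqrt a$. This is proved in \cite{AH} if $S$ is simplicial, and otherwise $\ell\leq2$. Cutting along $\Gamma$ gives a cylinder with a first and a last boundary. No interior edge of the cylinder has both ends on the same boundary, since it would give a shorter cycle. Hence $k\geq3$ such cylinders with the same $\ell$ can be glued cyclically, matching the base vertices, to a spatial torus of area $ka$.

We describe a circulation on $S$ by the period $P$ of its height function around the cylinder, the heights of the $a$ triangles of the cylinder relative to the first triangle on the first boundary, and the jump $s$ in height across $\Gamma$. In these coordinates $dx=dP\,dh\,ds$. The \emph{class} of a tame pair $(S,x)$ consists of $\ell$, the signs of $x$ on $\Gamma$, and the heights of the $\ell$ triangles along the first boundary, rounded down to multiples of $a^{-2}$. These heights and $P$ are bounded by $2|x|\leq8a$, so there are at most $a^{C\sqrt a}$ classes.

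Take $k$ tame pairs $(S_i,x_i)$ with the same class and the same $P$. Their heights and jumps define a circulation on the glued torus, and together with $P$ they are coordinates of unit Jacobian for all its circulations. On the $i$th seam this circulation differs from $x_i$ by less than $a^{-2}$, so no sign changes. It is therefore monotone, and its norm is at most $\sum_i|x_i|+k$. Let $F(S,P)$ be the integral of $e^{-|x|}dh\,ds$ over the tame circulations of the given class and period. We have shown that the glued torus has
$$
W\ \geq\ e^{-k}\int\prod_{i=1}^kF(S_i,P)\,dP\,.
$$

\noindent
(4) We square this, sum over $S_1,\dots,S_k$ and apply Jensen's inequality:
\begin{align*}
\sum W^2&\geq e^{-2k}\iint\Big(\sum_SF(S,P)F(S,P')\Big)^kdP\,dP'\\
&\geq\Big((16ea)^{-2}\sum_S\Big(\int F(S,P)\,dP\Big)^2\Big)^k.
\end{align*}
By (1) and the Cauchy--Schwarz inequality there is a class for which the last sum over $S$ is at least $a^{-C\sqrt a}\Omega(a)$. A torus of area $ka$ arises from at most $a^{Ck\sqrt a}$ sequences, since a sequence is recovered from the $k\ell$ seam edges, the base vertices, the first cylinder and a direction. Hence
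$$
\Omega(ka)\geq\big(a^{-C\sqrt a}\,\Omega(a)\big)^k\,.
$$
Together with (2) this gives, for every even $a$,
$$
\liminf_{a'\to\infty}\frac{\log\Omega(a')}{a'}\ \geq\ \frac{\log\Omega(a)}{a}-\frac{C\log a}{\sqrt a}\,,
$$
and the proposition follows. \epf

We set $\omega=\pi/(T+1)$ and
$$
H(\alpha,\beta)=(\alpha+\beta)\log(\alpha+\beta)-\alpha\log\alpha-\beta\log\beta\,.
$$

\begin{theorem}\label{thm3}
Let $A\to\infty$ with $T$, $S_0$ and $S_T$ fixed, and put $\alpha_t=a_t/A$. Then, uniformly in the areas, $P_A=\exp(-A\,I(\alpha)+o(A))$, where
$$
I(\alpha)=\log(4\cos^2\omega)-\sum_{t=1}^{T-2}H(\alpha_t,\alpha_{t+1})\,.
$$
The function $I$ is non-negative and vanishes only at
$$
\alpha^*_t=\frac{2\sin(t\omega)\,\sin((t+1)\omega)}{(T+1)\cos\omega}\,.
$$
In particular, any fixed deviation of $\alpha$ from $\alpha^*$ has exponentially small probability. As $T\to\infty$ we have $T\alpha^*_{\lfloor sT\rfloor}\to2\sin^2(\pi s)$ for $0<s<1$.
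\end{theorem}

\pf By Proposition \ref{prop2} the second product in \eqref{law} is $\kappa^Ae^{o(A)}$. The first and last binomial coefficients are bounded by powers of $A$. By Stirling's formula the right-hand side of \eqref{law} is thus
$$
\kappa^A\exp\Big(A\sum_{t=1}^{T-2}H(\alpha_t,\alpha_{t+1})+o(A)\Big)\,.
$$
The number of terms in the normalising sum is polynomial in $A$, so it suffices to maximise $\sum_tH(\alpha_t,\alpha_{t+1})$ over $\alpha_t\geq0$ with $\sum_t\alpha_t=1$.

For $0<r<1$ we have $H(\alpha,\beta)\leq-\alpha\log r-\beta\log(1-r)$, with equality if and only if $(1-r)\alpha=r\beta$. Put $s_t=\sin(t\omega)$ and
$$
r_t=\frac{s_t}{2s_{t+1}\cos\omega}\,,\qquad\hbox{so that}\qquad 1-r_t=\frac{s_{t+2}}{2s_{t+1}\cos\omega}\,.
$$
Then $r_0=0$, $r_{T-1}=1$ and $r_t(1-r_{t-1})=1/(4\cos^2\omega)$ for $1\leq t\leq T-1$. Applying the inequality with $r=r_t$ to the $t$th term gives
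$$
\sum_{t=1}^{T-2}H(\alpha_t,\alpha_{t+1})\leq-\sum_{t=1}^{T-1}\alpha_t\log\big(r_t(1-r_{t-1})\big)=\log(4\cos^2\omega)\,.
$$
Equality holds exactly when $\alpha_{t+1}=\alpha_ts_{t+2}/s_t$ for all $t$, that is, when $\alpha_t$ is proportional to $s_ts_{t+1}$. Finally, $\sum_ts_ts_{t+1}=\frac12(T+1)\cos\omega$. \epf

\section{Discussion}

For $b$ close to $a$ we have
$$
H(a,b)=(a+b)\log2-\frac{(a-b)^2}{2(a+b)}+O\Big(\frac{(a-b)^4}{(a+b)^3}\Big)\,.
$$
The kinetic term fitted to the simulations in \cite{AJL,BL} thus arises here from counting alone, with coefficient $\frac12$. Any additional weight depending only on the individual spatial tori, such as a spatial curvature term, changes $\Omega$ but leaves the binomial coefficients in \eqref{law} intact.

Theorem \ref{thm2} also confirms, in this limit, the assumption of \cite{AJLV,BLZ} that one state for each area suffices. It identifies this state as the superposition of tori with amplitudes $W(S)$, whereas those papers use equal amplitudes.

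Our results fall short of the picture suggested by simulations in three respects. First, the error in Theorem \ref{thm1} is not controlled uniformly in $a$ and $b$, and we do not know whether the limits $N_3/N_0\to\infty$ and $N_0\to\infty$ commute. Second, the periodic setting is essential. If the slice itself is required to be simplicial, as for the sphere-slices of \cite{DJ2}, then $q\leq9ab/4$ and the first limit is not available. Third, the profile is obtained for a prescribed number of slices between fixed boundaries. Whether a universe chooses its own time extent, and how its area fluctuates, depends on the potential $a\log\kappa-\log\Omega(a)$, of which we have only shown that it is $o(a)$. Determining it is now a problem in 2-dimensional random geometry, namely that of triangulated tori carrying two independent monotone circulations.

\end{document}
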